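# A short proof that hereditary species give monoidal decomposition spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carlier proved that every hereditary species defines a monoidal decomposition space whose incidence bialgebra is Schmitt's. We deduce this from two elementary lemmas. The first, an identity between partial functions, gives a strict simplicial model. The second identifies the fibres of its active maps with sets of chains of partitions. The decomposition axiom, monoidality, the finiteness properties and Schmitt's formula are all read off from this one description.

## 1. The theorem and its proofs

Let $\mathbb S_p$ be the category of finite sets and surjective partial functions. A *hereditary species* is a functor $H\colon\mathbb S_p\to\mathbf{Grpd}$. Schmitt's original notion [S] is the set-valued case. A structure $G\in H[E]$ has a restriction $G|U$ to each subset $U\subseteq E$. For each partition $\pi$ of $E$, it has a quotient $G/\pi$ on the set of blocks.

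Write $\Pi(E)$ for the poset of partitions of $E$, with finer partitions smaller. *Schmitt's bialgebra* $B$ is the polynomial $\mathbb Q$-algebra on the isomorphism classes of structures on non-empty sets, with

$$
\Delta G=\sum_{\pi\in\Pi(E)}G|\pi\otimes G/\pi,
\qquad\text{where}\quad G|\pi=\prod_{b\in\pi}G|b. \tag{1}
$$

Its counit sends $G$ to $1$ if $|E|=1$, and to $0$ otherwise.

Carlier associates to $H$ a pseudosimplicial groupoid $\mathbf H$, recalled in §3.4.

**Theorem** (Carlier [C, Propositions 4.1, 4.2, 4.4, 4.5]). *For every hereditary species $H$:*

**(a)** *$\mathbf H$ is a monoidal decomposition space.*

**(b)** *It is complete, locally discrete and of locally finite length. It is locally finite exactly when the groupoids $H[E]$, $E\neq\varnothing$, have finite automorphism groups.*

**(c)** *Its incidence bialgebra is $B$.*

The condition in (b) is automatic for set-valued species. It is left unstated in [C], but the constant species with value the one-object groupoid $\mathbb Z$ shows that it is needed.

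### Earlier proofs

Carlier's proof has four stages.

1. He forms an object of chains of surjections that lacks top face maps. He supplies these by applying the free symmetric monoidal groupoid monad, and proves that the resulting pseudosimplicial groupoid is coherent.
2. He compares it, through a skeleton, with the fat nerve of surjections, concludes that it is Segal, and checks finiteness.
3. He adds $H$-structures by pullback and defines the outer faces separately, so the simplicial identities must be checked again.
4. He invokes general theorems: Segal spaces are decomposition spaces, and the decomposition axiom and finiteness conditions lift along culf maps.

Cebrian and Forero [CF] extend the theorem from sets to posets, again by building a base decomposition space and a culf map to it. Batanin, Kock and Weber [BKW1, BKW2] treat the coherence of such top face maps for operadic categories, using Jardine's supercoherence theorem.

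### What is new

The contribution is the proof. We take a single chain $V_0\to\dots\to V_n$ of surjections and put a structure on each fibre of the composite $V_0\to V_n$. One formula then defines all simplicial operators, and the simplicial identities hold strictly (Lemma 1). One fibre computation (Lemma 2) gives (a), (b) and (c).

The argument needs no monad, skeleton, auxiliary Segal space, coherence theorem or transfer theorem, and it uses no result of [C]. Pseudosimplicial objects appear only in §3.4, where we match our model with Carlier's definition.

Attaching data to the long edge of a simplex is the idea behind the Kock–Spivak correspondence between culf maps and presheaves on a twisted arrow category [KS], extended to spaces by Hackney and Kock [HK]. We borrow that idea but do not use their theorems. To my knowledge it has not been applied to hereditary species before. The correspondence between factorisations of surjections and partitions is classical; see [GKT3].

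For completeness, §4 also proves the two other headline results of [C].

## 2. Definitions

These notions are from [GKT1, GKT2]. Decomposition spaces are the unital 2-Segal spaces of [DK].

The *fibre* of a functor of groupoids $p\colon Y\to Z$ over $z$ is the groupoid of pairs $(y,\ z\to py)$. We use one textbook fact: a commutative square is a homotopy pullback if it induces equivalences on all fibres of its vertical maps. Indeed, a functor over $Z$ that is an equivalence on fibres is an equivalence. This is because every object occurs in a fibre, and the arrows $y\to y'$ above $\beta$ are the arrows $(y,1)\to(y',\beta)$ in the fibre over $py$.

A monotone map $\alpha\colon[m]\to[n]$ is *active* if $\alpha0=0$ and $\alpha m=n$. For $k,l\ge0$, let $\alpha'\colon[k+m+l]\to[k+n+l]$ be the identity on the first $k$ and last $l$ edges, and $\alpha$ in between. A simplicial groupoid $X$ is a *decomposition space* if all the squares

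$$
\begin{array}{ccc}
X_{k+n+l}&\longrightarrow&X_n\\
{\scriptstyle\alpha'^*}\big\downarrow&&\big\downarrow{\scriptstyle\alpha^*}\\
X_{k+m+l}&\longrightarrow&X_m
\end{array} \tag{2}
$$

are homotopy pullbacks. The horizontal maps delete the first $k$ and last $l$ vertices. These squares are exactly the images of the active–inert pushouts.

A simplicial map is *culf* if its naturality squares at active maps are homotopy pullbacks. A decomposition space is *monoidal* if it has a monoidal structure whose product and unit are culf.

The finiteness conditions concern $s_0\colon X_0\to X_1$ and $d_1\colon X_2\to X_1$. We call $X$:

- *complete* if the fibres of $s_0$ are empty or contractible;
- *locally discrete* if the fibres of $s_0$ and $d_1$ are equivalent to sets;
- *locally finite* if those fibres are equivalent to finite groupoids and $X_1$ has finite automorphism groups;
- *of locally finite length* if the non-degenerate simplices with any given long edge have bounded dimension.

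The *incidence bialgebra* has basis $\pi_0X_1$ and product induced by the monoidal structure. Its coproduct and counit are defined by homotopy cardinality. When the fibres of $d_1$ and $s_0$ are equivalent to finite sets, this is ordinary counting:

$$
\Delta e=\sum_{t\in\pi_0(d_1^{-1}e)}d_2t\otimes d_0t,
\qquad
\varepsilon e=\bigl|\pi_0(s_0^{-1}e)\bigr|. \tag{3}
$$

## 3. Proof of the theorem

All assertions of the theorem are invariant under levelwise monoidal equivalence. We prove them for a strict simplicial groupoid $X$, and then identify $X$ with $\mathbf H$.

### 3.1. The model

For a surjection $f\colon E\to Q$ of finite sets, put

$$
F(f)=\prod_{q\in Q}H[f^{-1}q].
$$

Suppose $f=c\,g\,a$ is a factorisation into three surjections. For $q$ in the target of $g$, consider the partial function

$$
a_q\colon f^{-1}(cq)\rightharpoonup g^{-1}(q),
\qquad v\mapsto av,\quad\text{defined when } gav=q .
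$$

It is surjective, since $a$ is surjective and $gav=q$ implies $fv=cq$. Define, on objects and arrows alike,

$$
F(a,c)\colon F(f)\to F(g),\qquad x\mapsto\bigl(H[a_q]\,x_{cq}\bigr)_q .
$$

**Lemma 1.** *$F(1,1)$ is the identity. If $f=cga$ and $g=c'ha'$, then*

$$
F(a',c')\,F(a,c)=F(a'a,\,cc').
$$

*Proof.* The first claim is clear. For $r$ in the target of $h$, the partial function $a'_r\circ a_{c'r}$ on $f^{-1}(cc'r)$ is $v\mapsto a'av$. It is defined when $gav=c'r$ and $ha'av=r$. The second condition implies the first, because $g=c'ha'$. Hence $a'_r\circ a_{c'r}=(a'a)_r$. Apply $H$. ∎

An *$n$-chain* is a functor $V$ from $[n]$ to finite sets and surjections. We write $V_{ij}\colon V_i\to V_j$ for its maps. An isomorphism of $n$-chains $u\colon V\to W$ and a monotone map $\theta\colon[m]\to[n]$ give functors

$$
\begin{aligned}
u_*&=F(u_0,u_n^{-1})\colon F(V_{0n})\to F(W_{0n}),\\
\theta_V&=F(V_{0,\theta0},V_{\theta m,n})\colon F(V_{0n})\to F(V_{\theta0,\theta m}).
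\end{aligned}
$$

By Lemma 1, both constructions preserve identities and satisfy

$$
(u'u)_*=u'_*u_*,\qquad
\theta_W\,u_*=(u\theta)_*\,\theta_V,\qquad
(\theta\eta)_V=\eta_{V\theta}\,\theta_V . \tag{4}
$$

The middle equation also uses the naturality of $u$.

Let $X_n$ have as objects the pairs $(V,x)$, where $V$ is an $n$-chain and $x\in F(V_{0n})$. An arrow $(V,x)\to(W,y)$ is a pair $(u,\xi)$, where $u\colon V\cong W$ and $\xi\colon u_*x\to y$. Arrows compose by $(u',\xi')(u,\xi)=(u'u,\ \xi'\circ u'_*\xi)$. Put

$$
\theta^*(V,x)=(V\theta,\theta_Vx),\qquad
\theta^*(u,\xi)=(u\theta,\theta_W\xi).
$$

The three equations (4) show, in order, that $X_n$ is a groupoid, that $\theta^*$ is a functor, and that $(\theta\eta)^*=\eta^*\theta^*$. So $X$ is a strict simplicial groupoid.

If $\alpha$ is active, then $\alpha_V=F(1,1)$. Thus *active maps leave $x$ and $\xi$ unchanged*.

### 3.2. The fibres of active maps

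Write $\ker f$ for the partition into fibres of a surjection $f$.

**Lemma 2.** *Let $\alpha\colon[m]\to[n]$ be active and $(V,x)\in X_m$. Taking kernels is an equivalence from the fibre of $\alpha^*\colon X_n\to X_m$ over $(V,x)$ to the finite set*

$$
P_\alpha(V)=\{\pi_0\le\dots\le\pi_n\text{ in }\Pi(V_0)\ :\ \pi_{\alpha i}=\ker V_{0i}\text{ for }0\le i\le m\}.
$$

*Proof.* An object of the fibre is a simplex $(W,y)\in X_n$ with an arrow $(u,\xi)\colon(V,x)\to(W\alpha,y)$. The surjections $p_j=W_{0j}u_0\colon V_0\to W_j$ satisfy

$$
W_{jj'}\,p_j=p_{j'},\qquad p_{\alpha i}=u_iV_{0i}. \tag{5}
$$

So $(\ker p_j)_j$ lies in $P_\alpha(V)$. This is the map in the statement.

Every element of $P_\alpha(V)$ arises in this way. Let $W_j$ be the set of blocks of $\pi_j$, and take $u_i(q)=V_{0i}^{-1}(q)$, $y=u_*x$ and $\xi=1$.

An arrow $(W,y,u,\xi)\to(W',y',u',\xi')$ in the fibre is an arrow $(w,\zeta)$ of $X_n$ such that

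$$
w_{\alpha i}\,u_i=u'_i\ \text{ for all } i,\qquad \zeta\circ w_*\xi=\xi'.
$$

For each $w$ satisfying the first condition, the second has exactly one solution $\zeta$. By (5) and the surjectivity of the $p_j$ and $V_{0i}$, bijections $w_j\colon W_j\to W'_j$ form a chain isomorphism satisfying the first condition exactly when $w_jp_j=p'_j$ for all $j$. Such bijections exist exactly when $\ker p_j=\ker p'_j$ for all $j$, and they are then unique. ∎

### 3.3. Reading off the theorem

**The decomposition axiom.** Fix $(V,x)\in X_{k+m+l}$, and let $V'=(V_k\to\dots\to V_{k+m})$. On fibres, square (2) induces a map $P_{\alpha'}(V)\to P_\alpha(V')$. This map keeps the terms $\pi_k\le\dots\le\pi_{k+n}$ and regards them as partitions of $V_k$. Indeed, in the notation above, $p_{k+j}=(W_{k,k+j}u_k)V_{0k}$.

The discarded terms are prescribed by $V$. Partitions of $V_0$ coarser than $\pi_k=\ker V_{0k}$ correspond order-isomorphically to partitions of $V_k$, and $\ker V_{0,k+i}$ corresponds to $\ker V_{k,k+i}$. So the map is bijective, and (2) is a homotopy pullback.

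**Monoidality.** The fibres of $f\sqcup g$ are those of $f$ together with those of $g$, so $F(f\sqcup g)\cong F(f)\times F(g)$. This identification commutes with the functors $F(a,c)$, which are defined fibre by fibre. Therefore

$$
(V,x)\otimes(W,y)=(V\sqcup W,(x,y))
$$

is a simplicial map. The associativity, unit and symmetry bijections of $\sqcup$, with $\xi=1$, make $X$ symmetric monoidal. The unit is the chain of empty sets.

On fibres of $\alpha^*$, the product induces the union map

$$
P_\alpha(V)\times P_\alpha(W)\to P_\alpha(V\sqcup W).
$$

This is bijective: each $\pi_j$ on the right refines $\pi_n=\ker(V_{0m}\sqcup W_{0m})$, so none of its blocks meets both summands. Also $P_\alpha(\varnothing)$ is a point. So product and unit are culf, which completes (a).

**Finiteness.** Apply Lemma 2 to the active map $[1]\to[n]$. The fibre over an edge $(f\colon E\to Q,\ x)$ is the finite set of chains

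$$
\ker 1_E=\pi_0\le\dots\le\pi_n=\ker f .
$$

For $n=0$, the fibre of $s_0$ is a point if $f$ is bijective, and empty otherwise. For $n=2$, the fibre of $d_1$ is $\{\pi:\pi\le\ker f\}$. Hence $X$ is complete and locally discrete.

If $\pi_j=\pi_{j+1}$, then $W_j\to W_{j+1}$ is bijective, so the simplex is isomorphic to one in the image of $s_j$. Non-degenerate simplices over our edge therefore have $n\le|E|-|Q|$.

Finally, $\operatorname{Aut}(f,x)$ maps to the finite group $\operatorname{Aut}f$ with kernel $\prod_q\operatorname{Aut}_{H[f^{-1}q]}(x_q)$. This gives the criterion for local finiteness and proves (b).

**The bialgebra.** An edge $(f,x)$ amounts to a finite family $(x_q)$ of structures on non-empty sets, and $\otimes$ is union of families. So $\mathbb Q\,\pi_0X_1=B$ as algebras. The maps (3) are multiplicative by the union bijection above. It therefore suffices to evaluate them on a generator $(E\to1,\ G)$.

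The fibre of $d_1$ is $\Pi(E)$, with $\pi$ represented by $t=(E\to\pi\to1,\ G)$. By the definition of the faces,

$$
d_2t=\bigl(E\to\pi,\ (G|b)_{b\in\pi}\bigr),\qquad
d_0t=(\pi\to1,\ G/\pi).
$$

So the coproduct (3) is (1). The fibre of $s_0$ is a point if $|E|=1$ and empty otherwise, which gives Schmitt's counit. This proves (c).

### 3.4. Identification with Carlier's definition

Call an $n$-simplex $(U,G)$ of $X$ *connected* if $U_n=1$, so that $G\in H[U_0]$. Carlier's $\mathbf H_n$ is the groupoid of finite families of connected $n$-simplices, with concatenation as product. (He omits the final set $1$ from the notation.) His operators act on each member as follows.

- The degeneracy $s_i$ repeats $U_i$.
- For $i<n$, the face $d_i$ deletes $U_i$, pushing $G$ forward if $i=0$.
- The top face replaces the member by its fibres over the points of $U_{n-1}$, with the restricted structures.

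The only non-identity coherence cell, $d_\top d_\top\cong d_\top d_{\top-1}$, regroups iterated fibres compatibly with their inclusions.

Let $\Sigma\colon\mathbf H_n\to X_n$ take the disjoint union of the members. Every simplex $(V,x)$ is the disjoint union of its decorated fibres over the points of $V_n$. An isomorphism of simplices is a bijection of these points together with isomorphisms of the corresponding fibres. Hence $\Sigma$ is an equivalence, and it takes concatenation to $\otimes$.

By the formula for $\theta^*$, the functor $\Sigma$ commutes with the first two kinds of operator. For the top face there is a natural isomorphism $\kappa\colon\Sigma d_\top\cong d_\top\Sigma$, given by the inclusions of the fibres, with $\xi=1$.

These comparisons are coherent. Apply to a family $h$ any word in the faces and degeneracies representing a monotone map $\theta$, with $\Sigma$ inserted anywhere in the word. The result is $\theta^*\Sigma h$ cut into fibres and reassembled. The inclusions of the pieces give an isomorphism $(u,1)$ from it to $\theta^*\Sigma h$. Both $\kappa$ and Carlier's cell commute with these inclusions, as do the constraints of disjoint union. So every coherence diagram built from them commutes.

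Thus $\Sigma\colon\mathbf H\to X$ is a levelwise monoidal equivalence of pseudosimplicial groupoids, and the theorem follows. ∎

## 4. The two further results of Carlier

These follow directly from the functoriality of $H$. The arguments are condensed forms of those in [C, §§5–6], and no novelty is claimed for them.

### Comodule bialgebras

Let $A\supseteq B$ be the polynomial algebra on the isomorphism classes of structures on possibly empty sets. It is the restriction bialgebra of $H$, with coproduct

$$
\delta G=\sum_{U\subseteq E}G|U\otimes G|(E\setminus U).
$$

Its counit $\varepsilon_A$ sends $G$ to $1$ if $E=\varnothing$, and to $0$ otherwise.

**Proposition 3** ([C, Proposition 5.1]). *$A$ is a left comodule bialgebra over $B$.*

*Proof.* Define an algebra map $\gamma\colon A\to B\otimes A$ by formula (1) on generators. It equals $\Delta$ on $B$ and sends an empty structure $G$ to $1\otimes G$, so it is a coaction. Because it is an algebra map, the product and unit of $A$ are comodule maps. It remains to show

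$$
(1\otimes\delta)\gamma=\omega(\gamma\otimes\gamma)\delta,\qquad
(1\otimes\varepsilon_A)\gamma=\varepsilon_A(-)\,1_B,
$$

where $\omega$ multiplies the two $B$-factors. All these maps are algebra maps, so we check them on a generator $G\in H[E]$.

The second equation holds because $G/\pi$ is empty exactly when $G$ is. For the first, a partition of $E$ with a chosen set of blocks is the same as a subset $U$ with partitions $\sigma$ of $U$ and $\tau$ of $E\setminus U$. Let $p_\sigma\colon E\rightharpoonup\sigma$ send each element of $U$ to its block, and define $p_\tau$ likewise. By functoriality of $H$, both sides equal

$$
\sum_{U,\sigma,\tau}G|(\sigma\cup\tau)\otimes H[p_\sigma]G\otimes H[p_\tau]G. \qquad ∎
$$

### Operadic categories

An *operadic category* [BM] is a category $\mathcal C$ with a chosen terminal object in each component, a cardinality functor to the category of sets $\{1,\dots,n\}$, and fibre functors $\mathcal C/Y\to\mathcal C$ indexed by $i\in|Y|$. The axioms are as follows.

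1. Chosen terminal objects have cardinality $1$.
2. Fibres of identities are chosen terminal objects.
3. Cardinality preserves fibres and fibre maps.
4. The fibre functor over a chosen terminal object is the domain functor.
5. The fibres and fibre maps of a fibre map are the corresponding ones of the original map.

Let $H$ be set-valued, with $H[1]$ a singleton. Let $\mathcal H$ have objects $(n,x)$, where $n\ge1$ and $x\in H[\{1,\dots,n\}]$. Its arrows $(m,y)\to(n,x)$ are the surjections $f$ with $H[f]y=x$. We must exclude $n=0$, since an empty structure would form its own component and violate axiom 1.

**Proposition 4** ([C, Propositions 6.3, 6.4]). *$\mathcal H$ is an operadic category, functorially in $H$.*

*Proof.* Take $(n,x)\mapsto n$ as the cardinality functor, and note that it is faithful. Define the fibre of $f\colon(m,y)\to(n,x)$ at $i$ to be $y|f^{-1}(i)$, relabelled in increasing order. Take the fibre maps to be those of the underlying sets. They are arrows of $\mathcal H$, because restricting to a preimage and then mapping is the same partial function as mapping and then restricting.

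There is exactly one object of cardinality $1$, and it is terminal. This gives axioms 1 and 2. Axiom 3 holds by construction. On objects, axioms 4 and 5 say that restriction to the whole set is the identity and that restriction is transitive. All required equations between arrows hold for the underlying sets, hence in $\mathcal H$ by faithfulness. A natural transformation of species commutes with restrictions and quotients, so it preserves all this structure. ∎
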